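\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{cns}[equation]{Construction}
\newtheorem{exa}[equation]{Example}
\newtheorem{notn}[equation]{Convention}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\unit}{\mathbf{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cC}{\mathcal{C}}
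\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\gr}{\mathfrak{r}}
\newcommand{\Hm}{\mathrm{H}}
\newcommand{\Weyl}[2]{{#1}/\!\!/{#2}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\DPerm}{DPerm}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\DAM}{DAM}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
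\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}

\title{Exact periods of permutation modules and motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the local period at every point in the spectrum of derived permutation modules over a profinite group.
We then lift every point in the spectrum of Artin motives to an explicit point, of the same period, in the spectrum of Voevodsky motives with coefficients of characteristic~$p$.
Over any base field of characteristic zero we determine exactly which periods occur in each fiber.
In particular, the support variety of every finite group embeds, together with its periods, in the spectrum of motives over the complex numbers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

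\subsection{Periods}

Let $\cK$ be an essentially small tt-category and $\cP$ a point of its spectrum~\cite{Bal05}.
The integers $d$ for which $\Sigma^d\unit\cong\unit$ in $\cK/\cP$ form a subgroup of~$\ZZ$.
Following Gallauer~\cite{Gal25}, we call its non-negative generator the \emph{period} $\per(\cP)$, and we call $\cP$ \emph{periodic} if $\per(\cP)\neq0$.

Fix a field $k$ of characteristic $p>0$.
Put $\delta=1$ if $p=2$ and $\delta=2$ otherwise.
If $f$ is the map on spectra induced by a tt-functor between $k$-linear tt-categories with models, then
\begin{equation}
\label{eq:constraints}
\delta\ \bigm\vert\ \per(\cQ)\ \bigm\vert\ \per(f(\cQ))
\end{equation}
for every point~$\cQ$, see~\cite[Lemmas~3.11 and~4.8]{Gal25}.
These constraints are formal.
Our subject is the actual value of the period in the two examples at the center of~\cite{Gal25}.

\subsection{Permutation modules}

Let $G$ be a profinite group and $\cK(G)=\DPerm(G;k)^\omega$ the category of compact derived permutation modules.
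Balmer and Gallauer~\cite{BG25a,BG25b} showed that
\[
\Spc(\cK(G))=\coprod_{(H)}\cV_{\Weyl{G}{H}}.
\]
Here $H$ runs through the closed pro-$p$-subgroups up to conjugacy, $\Weyl GH=N_G(H)/H$, and $\cV_W$ is the homogeneous spectrum of $\Hm^*(W;k)$.
We write $\cP(H,\gp)$ for the points, and $\per_W(\gp)$ for the greatest common divisor of the degrees of the homogeneous classes outside $\gp\in\cV_W$.

The main theorem of~\cite{Gal25} (Theorem~8.5 there, proved jointly with Miller) says that the periodic points are exactly the non-closed ones.
The period itself is identified in \emph{op.\,cit.}\ when $H$ is normal, and Remark~8.10 there raises the possibility that normality is superfluous.
This is indeed so, and there is a closed formula.

\begin{thrm}
\label{thm:A}
\begin{enumerate}[(a)]
\item For every profinite group $G$ and every point $\cP(H,\gp)$,
\[
\per(\cP(H,\gp))=\per_{\Weyl GH}(\gp).
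\]
\item Let $W$ be finite and let $\gp\in\cV_W$ be a non-closed point, represented in Quillen's stratification by an elementary abelian subgroup $E$ and a vector $v$ (Convention~\ref{notn:quillen}).
Then
\[
\per_W(\gp)=a\cdot e.
\]
Here $a$ is the least positive degree of a class in $\Hm^*(C_W(E);k)$ with non-nilpotent restriction to $E$, and $e$ is the order of the stabilizer in $N_W(E)/C_W(E)$ of the line through~$v$.
The number $a/\delta$ is a power of $p$, and $e$ is prime to~$p$.
\end{enumerate}
\end{thrm}

Part~(a) is a short consequence of the fact that cohomology classes of Weyl groups lift to sections of one invertible object.
That technique is due to Miller~\cite{Mil25} and G\'omez--Miller~\cite{GM26}, see Remark~\ref{rmk:credit-lift}.
The larger part of this article concerns motives.

\subsection{Motivic tt-geometry}

Let $\FF$ be a field of characteristic different from $p$, with absolute Galois group $G_\FF$.
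Compact Artin motives over $\FF$ form the category $\cK(G_\FF)$, and their inclusion in Voevodsky motives induces a map
\[
\pi\colon\Spc(\DM(\FF;k)^\omega)\to\Spc(\DAM(\FF;k)^\omega).
\]
It is surjective for abstract reasons.
Gallauer used periods to show that Vishik's isotropic points~\cite{Vis24} all lie over closed points.
He observed that no element was known in most fibers of~$\pi$, and posed the problem of exhibiting periodic points in the source~\cite[\S\,1.3 and Remark~10.9]{Gal25}.
The only ones listed there have period~$1$, and they require $p=2$ and an ordering of~$\FF$.

Since then Schemeil~\cite{Sch26} has treated the motives of real quadrics.
Schemeil and Sparks~\cite{SS26} have computed the spectrum of Artin--Tate motives over every such~$\FF$; they construct a retraction from Artin--Tate onto Artin motives, and identify an open part of the source of~$\pi$.
Over an algebraically closed field these subcategories reduce to Tate motives, which have no periodic points.
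Our next result concerns the whole category of motives.

\begin{thrm}
\label{thm:B}
The map $\pi$ has a canonical set-theoretic section $\sigma$ which is continuous on each stratum and satisfies $\per(\sigma(\cP))=\per(\cP)$ for all~$\cP$.
If $\FF$ has characteristic zero and $k=\ZZ/p$, then $\sigma$ takes the closed points to isotropic points.
\end{thrm}

The section is explicit.
Given a motive $X$, take the weight complex of $X\otimes X^\vee$ and replace each term by its cycles over $\bar\FF^H$ modulo numerical equivalence.
This is a complex of representations of $\Weyl{G_\FF}{H}$, and $X$ belongs to $\sigma(\cP(H,\gp))$ if and only if $\gp$ lies outside its support variety.

One may ask next for all the periods in a fiber.
In characteristic zero it turns out that there is no constraint beyond~\eqref{eq:constraints}.

\begin{thrm}
\label{thm:C}
Let $\FF$ be any field of characteristic zero.
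\begin{enumerate}[(a)]
\item Let $H\leq G_\FF$ be a closed pro-$p$-subgroup, $W=\Weyl{G_\FF}H$, and let $A$ be any finite group.
There is a topological embedding
\[
\cV_{W\times A}\hookrightarrow\Spc(\DM(\FF;k)^\omega)
\]
which preserves periods, and whose composite with $\pi$ is the projection onto the stratum~$\cV_W$.
\item For every $\cP\in\Spc(\DAM(\FF;k)^\omega)$,
\[
\{\per(\cQ)\mid \pi(\cQ)=\cP\}=\{d\geq0\mid \delta\text{ divides }d\text{ and }d\text{ divides }\per(\cP)\}.
\]
\end{enumerate}
\end{thrm}

So every non-negative multiple of $\delta$ is a period over every such field.
This includes $\FF=\CC$, where the target of $\pi$ is a single non-periodic point.
It also follows that $\Spc(\DM(\FF;k)^\omega)$ always has infinite Krull dimension and is never noetherian (Corollary~\ref{cor:big}).

\subsection{Contents}

The two parts of Theorem~\ref{thm:A} are proved in Sections~\ref{sec:perm} and~\ref{sec:support}.
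Section~\ref{sec:extension} contains our method for constructing primes.
It starts from a monoidal functor defined on only a subcategory of Chow motives, and extends it to a lax monoidal functor which still gives a map on spectra.
Section~\ref{sec:artin} applies this to Artin motives and proves Theorem~\ref{thm:B}.
The group $A$ in Theorem~\ref{thm:C} need not be related to the Galois theory of~$\FF$.
We find it instead in the monodromy of a curve, which is constructed in Section~\ref{sec:curves} with the help of a theorem of Landesman, Litt and Sawin~\cite{LLS}.
Section~\ref{sec:fibers} concludes the proof.

\subsection{Conventions}

Modules over a profinite group $W$ are discrete and finite-dimensional over~$k$.
They form the category $\fmod(W)$, with bounded derived category $\rep(W)$.
We use the identification $\Spc(\rep(W))=\cV_W$, see~\cite{BG25b}, under which $\supp(\cone(\zeta))=\{\gp\mid\zeta\in\gp\}$.
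The period of $\rep(W)$ at $\gp$ is $\per_W(\gp)$, by~\cite[Proposition~2.14 and Corollary~6.5]{Gal25}.
The free vector space on a set $X$ is written~$k(X)$.

\section{Derived permutation modules}
\label{sec:perm}

In this section we prove Theorem~\ref{thm:A}(a), by way of a statement that will be used twice more.

\begin{rmk}
\label{rmk:brauer}
The category $\cK(G)$ is the bounded homotopy category of $\perm(G)^\natural$, the summands of finite permutation modules.
Let $H\leq G$ be a closed pro-$p$-subgroup.
The Brauer quotient
\[
\Psi^H\colon\perm(G)^\natural\to\perm(\Weyl GH)^\natural
\]
is a $k$-linear tensor functor.
It sends $k(X)$ to $k(X^H)$, and a matrix to its submatrix on the $H$-fixed basis elements.
In particular it does not increase the rank of a map.
It induces a tt-functor $\check\Psi^H\colon\cK(G)\to\rep(\Weyl GH)$, and by definition
\[
\cP(H,\gp)=\{x\mid\gp\notin\supp(\check\Psi^Hx)\}.
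\]
The closed point of this stratum is denoted by~$\gm(H)$.
\end{rmk}

\begin{prop}
\label{prop:lift}
Let $\zeta\in\Hm^d(\Weyl GH;k)$.
There are an object $u\in\cK(G)$ and morphisms $\alpha\colon\unit\to u$ and $\beta\colon\unit\to\Sigma^du$ such that $\check\Psi^H(\alpha)$ is invertible and
\[
\zeta=\Sigma^d\check\Psi^H(\alpha)^{-1}\circ\check\Psi^H(\beta).
\]
\end{prop}

\begin{proof}
Write $W=\Weyl GH$ and assume first that $G$ is finite.
Let $V=(\CC G)^{\oplus n}$ with $n>d$, and choose a finite $G$-CW structure on the sphere~$S^V$.
Put $m=\dim_\RR V^H=2n[G:H]$, and let $u=\Sigma^{-m}\tilde C_*(S^V;k)$ be the shifted reduced cellular chain complex.

The complex $J=\Psi^H(u)$ has terms $J^i=\tilde C_{m-i}(S^{V^H};k)$.
As $W$ preserves the orientation of $V^H$, it is a coresolution $0\to k\to J^0\to J^1\to\cdots$ of the trivial module.
If $H\lneq H'$ then $\dim_\RR V^{H'}\leq m/2$.
So every cell of $S^{V^H}$ of dimension greater than $m/2$ has stabilizer exactly $H$ in~$G$.
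Since $d<m/2$, the $kW$-modules $J^0,\dots,J^d$ are free, hence injective.
It follows that $\zeta$ is represented by a $W$-invariant cocycle $z\in J^d$.
Likewise $1\in\Hm^0(W;k)$ is represented by the fundamental cycle $z_0\in J^0$.

Regard $z_0$ and $z$ as $N_G(H)$-invariant cycles of $S^V$ and set
\[
\alpha=\sum_{g\in G/N_G(H)}gz_0,\qquad \beta=\sum_{g\in G/N_G(H)}gz.
\]
These are $G$-invariant cycles, that is, morphisms $\unit\to u$ and $\unit\to\Sigma^du$.
For $g\notin N_G(H)$, the cells occurring in $gz_0$ and $gz$ have stabilizer $gHg^{-1}\neq H$ and so are not fixed by~$H$.
Therefore $\Psi^H(\alpha)=z_0$ and $\Psi^H(\beta)=z$, as required.

If $G$ is profinite then $W$ is the limit of the finite groups $\Weyl{(G/N)}{(HN/N)}$, for $N$ open and normal.
So $\zeta$ is pulled back from one of them, and we inflate $u,\alpha,\beta$ from~$G/N$.
\end{proof}

\begin{rmk}
\label{rmk:credit-lift}
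The morphism $\alpha$ is the `forerunner' of~\cite{Mil25} and~\cite[Appendix~B]{Gal25}.
G\'omez and Miller~\cite{GM26} use the same representation sphere, and a lifting lemma for it, to describe $\Spc(\cK(G))$ as a Dirac scheme.
We claim no priority for Proposition~\ref{prop:lift}, and included the proof because we need this exact form.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:A}(a)]
By~\eqref{eq:constraints}, $\per_{\Weyl GH}(\gp)$ divides $\per(\cP(H,\gp))$.
Conversely, let $\zeta\notin\gp$ have degree $d$, and take $\alpha,\beta$ as in Proposition~\ref{prop:lift}.
Both have their cone in $\cP(H,\gp)$.
Thus $\unit\cong\Sigma^du\cong\Sigma^d\unit$ at this point.
\end{proof}

\section{Support varieties}
\label{sec:support}

We now compute $\per_W(\gp)$ for a finite group~$W$, a question left open in~\cite[Remark~7.14]{Gal25}.
For profinite $W$ the period is the eventual value of the periods in the finite quotients.

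\begin{notn}
\label{notn:quillen}
Let $\Omega/k$ be an algebraically closed field.
A \emph{pair} $(E,v)$ consists of an elementary abelian $p$-subgroup $E\leq W$ and a vector $v\in E\otimes\Omega$ which does not lie in $E'\otimes\Omega$ for any proper subgroup~$E'$.
Modulo nilpotents, $\Hm^*(E;\Omega)$ is the ring of polynomial functions on $E\otimes\Omega$, with the linear forms in degree~$\delta$.
So every $z\in\Hm^*(W;\Omega)$ has a value $z(E,v)\in\Omega$.

Quillen's theorem~\cite{Qui71} says that this gives a bijection between conjugacy classes of pairs and $\Omega$-algebra maps $\Hm^*(W;\Omega)\to\Omega$.
We say that $(E,v)$ \emph{represents} $\gp\in\cV_W$ if the homogeneous elements of $\gp$ are those that vanish at $(E,v)$.
Every $\gp$ is represented over a suitable $\Omega$, and it is non-closed if and only if $E\neq1$.
\end{notn}

Fix a pair with $E\neq1$ representing~$\gp$, and put $C=C_W(E)$.
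The set of degrees in which some class is non-zero at $(E,v)$ is the same for coefficients in $\ZZ/p$, $k$ or~$\Omega$.
The number $a$ is also independent of the coefficients.
The following lemma is a standard application of the coaction of a central subgroup, cf.~\cite{BH93,Kuh07}.

\begin{lem}
\label{lem:central}
We have $a=\delta p^j$ for some $j\geq0$.
Every homogeneous class of $C$ with non-nilpotent restriction to $E$ has degree divisible by $a$, and some class $b$ of degree $a$ has $b(E,v)\neq0$.
\end{lem}

\begin{proof}
Let $R\subseteq\ZZ/p[y_1,\dots,y_r]$ be the image of $\Hm^*(C;\ZZ/p)$ in the cohomology of $E$ modulo nilpotents.
The polynomial ring is finite over $R$, so $R$ contains non-constant elements.
Let $p^j$ be the largest power of $p$ which divides every exponent in every element of~$R$.

Multiplication $E\times C\to C$ is a homomorphism.
Hence $f(y+y')\in\ZZ/p[y]\otimes R$ for all $f\in R$, where the second factor is written in the variables~$y'$.
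Choose $f$ in which some $y_i$ occurs with an exponent $n$ not divisible by $p^{j+1}$.
Since $\binom{n}{p^j}\not\equiv0\pmod p$, the coefficient of $(y_i')^{p^j}$ in $f(y+y')$ is non-zero.
So $R$ contains a non-zero form of polynomial degree~$p^j$.
By the choice of $j$, this form is the $p^j$-th power of a non-zero linear form defined over $\ZZ/p$.
Such a linear form does not vanish at~$v$.
\end{proof}

To pass from $C$ to $W$ we use the transfer from the centralizer, in the spirit of~\cite{Ben95,Car95}.

\begin{proof}[Proof of Theorem~\ref{thm:A}(b)]
Let $N\leq N_W(E)$ be the stabilizer of the line $\Omega v$.
If $g\in N$ fixes $v$ then $v\in\ker(g-1)\otimes\Omega$, and so $g\in C$.
Thus $N/C$ embeds in $\Omega^\times$.
It is therefore cyclic, and its order $e$ is prime to~$p$.

Suppose that $z\in\Hm^n(W;\Omega)$ has $z(E,v)\neq0$.
By Lemma~\ref{lem:central}, $\delta p^j$ divides~$n$.
The restriction of $z$ to $E$ is an $N$-invariant polynomial of degree $n/\delta$, so $e$ divides $n/\delta$.
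Hence $ae$ divides $\per_W(\gp)$.

For the converse, recall that transfers to $E$ from proper subgroups vanish.
The Mackey formula therefore gives, for $z\in\Hm^*(C;\Omega)$,
\begin{equation}
\label{eq:mackey}
(\tr_C^Wz)(E,v)=\sum_{gC\,:\;g^{-1}Eg\leq C}z(g^{-1}Eg,g^{-1}v).
\end{equation}
Consider a term with $g\notin N$.
As $E$ is central in $C$, no pair $(g^{-1}Eg,\lambda g^{-1}v)$ with $\lambda\in\Omega^\times$ is $C$-conjugate to $(E,v)$.
So the image of the line $\Omega g^{-1}v$ in the cohomology variety of $C$ misses the point $(E,v)$.
This image is a closed cone, because restriction maps in cohomology are finite.
Consequently there is a homogeneous class $h\in\Hm^*(C;\Omega)$ which vanishes on all these lines and has $h(E,v)\neq0$.

Take $z=h^e$ or $z=h^eb^e$, with $b$ as in Lemma~\ref{lem:central}.
In both cases only the $e$ terms of~\eqref{eq:mackey} with $g\in N$ survive, and they are all equal.
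The sum is $e\cdot z(E,v)\neq0$.
We have found two classes of $W$ which do not vanish at $(E,v)$ and whose degrees differ by~$ae$.
\end{proof}

\begin{exa}
\label{exa:wreath}
For every $n\geq1$, the group $W=C_p\wr C_n$ has a point of period $\delta n$.

To see this, write $n=p^je$ with $p\nmid e$ and let $\lambda\in\Omega^\times$ have order~$e$.
Let $B=(\ZZ/p)^{\ZZ/n}$ be the base group and $v=(\lambda^i)_i\in B\otimes\Omega$.
Let $E\leq B$ be the smallest subgroup with $v\in E\otimes\Omega$.
All of $W$ stabilizes $\Omega v$, and $C=B\rtimes C_{p^j}$ has index~$e$.
A class of $C$ restricts on $B$ to a combination of $C_{p^j}$-orbit sums of monomials.
Such a sum vanishes on $E$ unless it is a single monomial, in which case its polynomial degree is divisible by~$p^j$.
On the other hand, the Evens norm from $B$ to $C$ of the coordinate $y_0$ restricts to $y_0^{p^j}\neq0$ on~$E$.
So $a=\delta p^j$.
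\end{exa}

\section{Intermediate extension}
\label{sec:extension}

In this section we construct points in the spectrum of all motives from a functor that is defined on only some of them.

\begin{notn}
Until the end of Section~\ref{sec:artin}, $\FF$ is a perfect field of characteristic different from $p$ unless we say otherwise.
We abbreviate $\cL=\DM(\FF;k)^\omega$.
This is a rigid tt-category.
It has a bounded weight structure whose heart is the category $\cC=\Chow(\FF;k)$ of covariant Chow motives~\cite{Bon10,Bon11}.
The weight complex functor $t\colon\cL\to\mathrm K_b(\cC)$ is a tt-functor~\cite[Theorem~4.3]{Aok20}.
It is natural in weight-exact functors of stable $\infty$-categories~\cite[Corollary~3.5]{Sos19}.
In particular, $t$ sends a bounded complex of finite correspondences between smooth projective varieties to the same complex of Chow motives.

We write $\Hm_*(M)$ for the total \'etale homology of $M\in\cC$ over $\bar\FF$, with coefficients in~$k$.
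This is a monoidal functor to finite-dimensional vector spaces.
It respects the symmetry up to Koszul signs.
\end{notn}

\begin{defn}
\label{defn:partial}
Let $W$ be a profinite group.
Let $\cT\subseteq\cC$ be a full additive subcategory which contains $\unit$ and is closed under tensor products and duals.
A \emph{partial realization} is a $k$-linear strong monoidal functor $\omega\colon\cT\to\fmod(W)$ such that
\begin{equation}
\label{eq:rank}
\operatorname{rank}\omega(f)\leq\operatorname{rank}\Hm_*(f)
\end{equation}
for all morphisms $f$ in $\cT$.
We do not ask that $\omega$ respect the symmetry.
\end{defn}

\begin{cns}
Let $\omega$ be a partial realization.
For $M\in\cC$ put
\[
\nu(M)=\im\Bigl(\ \bigoplus_{f\colon T\to M}\omega(T)\xrightarrow{\ (\omega(gf))\ }\prod_{g\colon M\to T'}\omega(T')\Bigr),
\]
where $T,T'$ run through a skeleton of~$\cT$.
This is the image of the left Kan extension of $\omega$ in the right one, as for the intermediate extension of a perverse sheaf.

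Write $[f,v]\in\nu(M)$ for the image of $v\in\omega(T)$ in the summand~$f$.
The rule $\nu(h)[f,v]=[hf,v]$ makes $\nu$ a $k$-linear functor.
Since $\cT$ is full, $v\mapsto[\id,v]$ identifies $\omega$ with $\nu|_\cT$.
Under this identification $\nu(g)$ is the projection to the factor~$g$.

As $\cT$ has finite sums, a finite-dimensional subspace of $\nu(M)$ lies in the image of a single $\nu(f)$ and is mapped injectively by a single $\nu(g)$.
Its dimension is then at most $\operatorname{rank}\omega(gf)\leq\dim\Hm_*(M)$.
So $\nu(M)$ is finite-dimensional, and we have a functor $\nu\colon\cC\to\fmod(W)$.
\end{cns}

\begin{lem}
\label{lem:split}
The formula $\mu([f,v]\otimes[f',v'])=[f\otimes f',v\otimes v']$ defines a lax monoidal structure
\[
\mu\colon\nu(M)\otimes\nu(M')\to\nu(M\otimes M').
\]
The map $\mu$ has a retraction which is natural in $M$ and~$M'$.
\end{lem}

\begin{proof}
Suppose that $\sum_i[f_i,v_i]=0$ in $\nu(M)$.
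Let $f'\colon T'\to M'$ and $h\colon M\otimes M'\to T''$ with $T',T''\in\cT$.
By duality, $h(1\otimes f')=(1\otimes\mathrm{ev})(g\otimes1)$ for some $g\colon M\to T''\otimes T'^\vee$.
Hence
\[
\sum_i\omega(h(f_i\otimes f'))(v_i\otimes v')=\omega(1\otimes\mathrm{ev})\Bigl(\sum_i\omega(gf_i)(v_i)\otimes v'\Bigr)=0.
\]
The same argument works in the other variable, so $\mu$ is well defined.
It is visibly natural, equivariant, associative and unital.

Next, $\mu$ is surjective if $M'=T'$ belongs to~$\cT$.
Indeed, any $f\colon T\to M\otimes T'$ factors as
\[
T\xrightarrow{1\otimes\mathrm{coev}}(T\otimes T'^\vee)\otimes T'\xrightarrow{\tilde f\otimes1}M\otimes T'.
\]
So $[f,v]=[\tilde f\otimes1,w]$ for some $w\in\omega(T\otimes T'^\vee)\otimes\omega(T')$.
Similarly, $\mu$ is surjective if $M\in\cT$.

Now choose $g\colon M\to T$ and $g'\colon M'\to T'$ such that $\nu(g)$ and $\nu(g')$ are injective.
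The map $\nu(g\otimes g')$ factors through $\nu(M\otimes T')$, and also through $\nu(T\otimes M')$.
By the previous paragraph its image is contained in
\[
\bigl(\im\nu(g)\otimes\omega(T')\bigr)\cap\bigl(\omega(T)\otimes\im\nu(g')\bigr)=\im\nu(g)\otimes\im\nu(g').
\]
The composite $\nu(g\otimes g')\circ\mu=\nu(g)\otimes\nu(g')$ is an isomorphism onto this subspace.
So $\mu$ is injective and
\[
\nu(M\otimes M')=\im\mu\oplus\ker\nu(g\otimes g').
\]
Adding further components to $g$ or $g'$ can only shrink this kernel.
It remains a complement to $\im\mu$, so it does not change.
It is therefore the intersection of the kernels of $\nu(g\otimes g')$ over all $g$ and $g'$, and this is a subfunctor.
\end{proof}

We apply $\nu$ termwise to weight complexes, and denote the resulting exact lax monoidal functor again by $\nu\colon\cL\to\rep(W)$.
Let $\cL_\cT\subseteq\cL$ consist of the objects whose weight complex is isomorphic to a complex in~$\cT$.
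This is a triangulated subcategory, closed under tensor products and duals, on which $\nu$ is strong monoidal.

\begin{prop}
\label{prop:primes}
For $\gp\in\cV_W$, the subcategory
\[
\sigma_\omega(\gp)=\{X\in\cL\mid\gp\notin\supp\nu(X\otimes X^\vee)\}
\]
is a prime tt-ideal, and $\sigma_\omega\colon\cV_W\to\Spc(\cL)$ is continuous.
Moreover:
\begin{enumerate}[(a)]
\item An object $X\in\cL_\cT$ lies in $\sigma_\omega(\gp)$ if and only if $\gp\notin\supp\nu(X)$.
\item The period $\per_W(\gp)$ divides $\per(\sigma_\omega(\gp))$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $s(X)=\supp\nu(X\otimes X^\vee)$, a closed subset of~$\cV_W$.
For every $Y\in\cL$, coevaluation, $\mu$ and evaluation give maps
\[
\nu(X\otimes Y)\to\nu(X\otimes X^\vee)\otimes\nu(X\otimes Y)\to\nu(X\otimes X^\vee\otimes X\otimes Y)\to\nu(X\otimes Y).
\]
By the triangle identity their composite is the identity.
So $\supp\nu(X\otimes Y)\subseteq s(X)$, and thus
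\begin{equation}
\label{eq:s}
s(X)=\bigcup_{Y\in\cL}\supp\nu(X\otimes Y).
\end{equation}
Since $\nu$ is exact, this shows that $\sigma_\omega(\gp)$ is a thick $\otimes$-ideal.
It is proper because $\nu(\unit)=\unit$.
By Lemma~\ref{lem:split}, $\nu(X\otimes X^\vee)\otimes\nu(Y\otimes Y^\vee)$ is a summand of $\nu(X\otimes X^\vee\otimes Y\otimes Y^\vee)$.
Hence $s(X)\cap s(Y)\subseteq s(X\otimes Y)$, and the ideal is prime.
Continuity follows from $\sigma_\omega^{-1}(\supp X)=s(X)$.

For $X\in\cL_\cT$ we have $s(X)=\supp(\nu X\otimes\nu X^\vee)\subseteq\supp\nu(X)$.
The reverse inclusion is part of~\eqref{eq:s}, and this proves~(a).

By~\eqref{eq:s} again, $\nu$ sends $\sigma_\omega(\gp)$ into the prime of $\rep(W)$ corresponding to~$\gp$.
It therefore induces an exact functor between the two Verdier quotients.
That functor preserves the unit, which gives~(b).
\end{proof}

\begin{defn}
Let $\bar\cL_\cT$ be the Verdier quotient of $\cL_\cT$ by the tt-ideal of objects killed by~$\nu$.
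It is a rigid tt-category, and $\nu$ induces an exact strong monoidal functor $\bar\cL_\cT\to\rep(W)$.
A class in $\Hm^*(W;k)$ is \emph{liftable} if it lies in the image of the resulting $k$-algebra map
\[
\End^*_{\bar\cL_\cT}(\unit)\to\Hm^*(W;k).
\]
\end{defn}

\begin{cor}
\label{cor:liftable}
If all classes are liftable, then $\sigma_\omega$ is a topological embedding and $\per(\sigma_\omega(\gp))=\per_W(\gp)$ for all~$\gp$.
\end{cor}

\begin{proof}
Lift $\zeta\in\Hm^d(W;k)$ to a fraction $\unit\xleftarrow{r}X\xrightarrow{f}\Sigma^d\unit$ in $\cL_\cT$ with $\nu(r)$ invertible.
By Proposition~\ref{prop:primes}(a), $\cone(r)$ lies in every $\sigma_\omega(\gp)$, and $\cone(f)\in\sigma_\omega(\gp)$ if and only if $\zeta\notin\gp$.
So every basic open subset of the $T_0$-space $\cV_W$ is the preimage of an open subset, and $\sigma_\omega$ is an embedding.
Also $\per(\sigma_\omega(\gp))$ divides $d$ whenever $\zeta\notin\gp$.
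We conclude with Proposition~\ref{prop:primes}(b).
\end{proof}

\section{Numerical points}
\label{sec:artin}

The first application is to Artin motives.
It produces the section of Theorem~\ref{thm:B}.

\begin{cns}
\label{cns:section}
Let $H\leq G_\FF$ be a closed pro-$p$-subgroup, $W=\Weyl{G_\FF}H$ and $\EE=\bar\FF^H$.
Let $\cT=\perm(G_\FF)^\natural\subseteq\cC$ be the Artin motives in the heart.
On $\cT$, the functor $\Hm_*$ takes the underlying vector space.
So $\omega=\Psi^H$ is a partial realization, by Remark~\ref{rmk:brauer}.
We define
\[
\sigma(\cP(H,\gp))=\sigma_\omega(\gp).
\]
This is unchanged if $(H,\gp)$ is replaced by a conjugate.
\end{cns}

\begin{lem}
\label{lem:numerical}
In this situation $\nu(M)$ is naturally the quotient of $\Hom(\unit,M_\EE)$ by the morphisms that are numerically trivial over~$\EE$, with the Galois action of~$W$.
\end{lem}

\begin{proof}
Let $X,X'$ be finite $G_\FF$-sets, regarded as \'etale $\FF$-schemes, so that $X^H=X(\EE)$.
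The space $\nu(M)$ is spanned by the symbols $[f,x]$ with $f\colon k(X)\to M$ and $x\in X^H$.
Its elements are separated by the linear forms indexed by $g\colon M\to k(X')$ and $x'\in X'^H$.
The value of such a form on $[f,x]$ is the matrix entry $(gf)_{x',x}$.

Chow groups over $\EE$ are the colimit of those over its finite subextensions.
Hence the morphisms $f_\EE\circ x$ span $\Hom(\unit,M_\EE)$, and the morphisms $(x')^t\circ g_\EE$ span $\Hom(M_\EE,\unit)$.
Their composite is again $(gf)_{x',x}$.
So both spaces in the statement have the same generators and the same relations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Assume first that $\FF$ is perfect.
The category $\cK(G_\FF)$ is contained in $\cL_\cT$, and $\nu$ restricts on it to $\check\Psi^H$.
So $\pi\sigma=\id$, by Proposition~\ref{prop:primes}(a).
All classes are liftable by Proposition~\ref{prop:lift}, and Corollary~\ref{cor:liftable} gives the assertions on continuity and periods.

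In general, compose the section for the perfect closure of $\FF$ with the map on spectra induced by base change.
The Galois group is unchanged, so this is a section of~$\pi$.
It preserves periods by two applications of~\eqref{eq:constraints}.

Finally let $\FF$ have characteristic zero and $k=\ZZ/p$.
The closed point of $\cV_W$ is the zero ideal of $\rep(W)$.
Thus $X\in\sigma(\gm(H))$ if and only if $\nu(X\otimes X^\vee)$ is acyclic.
By Lemma~\ref{lem:numerical}, this is the endomorphism complex of $t(X)$ regarded as a complex of numerical motives over~$\EE$.
It is acyclic if and only if the latter complex is contractible.

Vishik's point $\cP_{\mathrm{iso}}(\EE)$ is the kernel of the functor to isotropic motives over $\EE(\PP^\infty)$.
The compact objects there carry a bounded weight structure whose heart consists of numerical motives~\cite[Theorem~1.2 and Proposition~5.7]{Vis24}.
Weight complexes for a bounded weight structure detect zero objects~\cite{Bon10}.
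Moreover, a purely transcendental extension is fully faithful on Chow motives, hence on numerical motives.
Therefore $\sigma(\gm(H))=\cP_{\mathrm{iso}}(\EE)$.
\end{proof}

\begin{rmk}
The section need not be continuous across strata.
Take $\FF=\RR$ and $p=2$, and let $M$ be the motive of the conic without real points.
It is numerically trivial over $\RR$, so $M\in\sigma(\gm(G_\RR))$.
For $H=1$, on the other hand, $\nu(M)=k$.
So $M\notin\sigma(\cP)$ for the generic point $\cP$, although $\cP$ specializes to $\gm(G_\RR)$.
\end{rmk}

\section{Curves with large monodromy}
\label{sec:curves}

We need a second source of partial realizations.
In this section we construct a curve over $\QQ$ whose homology has many automorphisms that fix all algebraic cycles.

\begin{notn}
\label{notn:lattice}
Fix a finite group $\Gamma$ and an odd prime $\ell\neq p$.
Let $\Delta=\Gamma\times\langle c\rangle$ with $c$ of order~$\ell$, and put
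\[
\varepsilon=1-\frac1\ell\sum_{i=0}^{\ell-1}c^i,\qquad\cO=\varepsilon\ZZ_p[c],\qquad\Lambda=\cO\Gamma=\varepsilon\ZZ_p\Delta.
\]
The ring $\cO$ is \'etale over $\ZZ_p$, with an involution given by $\bar c=c^{-1}$.
Both $1-c$ and $c-\bar c$ are units in $\cO$, and $\Tr_{\cO/\ZZ_p}(c)=-1$.

Let $g=2|\Delta|+2$.
Give $\cO\oplus\cO$ the unimodular alternating form
\[
\langle(x,y),(x',y')\rangle=\Tr(x\bar y'-y\bar x'),
\]
and let $U$ be the orthogonal sum of $g-1$ such planes.
Let $L=U\otimes_{\ZZ_p}\ZZ_p\Gamma$, a right $\Lambda$-module.
It carries the product form, where $\Gamma$ is an orthonormal basis of the second factor.
For $s\in\ZZ_p^\times$, let $h(s)$ be the similitude of $U$, and of $L$, given on each plane by $(x,y)\mapsto(x,sy)$.

Let $\bG$ be the algebraic group of $\Lambda$-linear similitudes of $L\otimes\QQ_p$, and $\bS$ its derived group.
As $\ell$ is odd, no irreducible representation of $\Delta$ occurring in $\Lambda\otimes\bar\QQ_p$ is self-dual.
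So $\bG$ becomes a product of general linear groups over $\bar\QQ_p$.
In particular $\bG/\bS$ is a torus, and $\bS$ contains all unipotent elements and all perfect subgroups of~$\bG$.
We write $\bS(L)$ for the stabilizer of $L$ in $\bS(\QQ_p)$.

Homology of a variety means \'etale homology over an algebraic closure.
We trivialize $\ZZ_p(1)$ and write $\chi$ for the cyclotomic character.
\end{notn}

\begin{rmk}
\label{rmk:inputs}
We rely on the following two theorems.
\begin{enumerate}[(a)]
\item Let $S$ be a smooth connected complex variety carrying a family of smooth projective connected curves with free $\Delta$-action.
Suppose that the quotient curves have genus $g$ and that $S\to\cM_g$ is dominant.
Then the identity component of the Zariski closure of the monodromy on $\Hm_1$ is the commutator subgroup $\bM$ of the centralizer of $\Delta$ in the symplectic group.

This is~\cite[Theorem~1.3]{LLS}, which requires $g\geq2\bar r+2$ for $\bar r$ the largest degree of an irreducible representation of~$\Delta$.
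It is stated there for a subgroup of finite index in the mapping class group, and dominance ensures that our family realizes such a subgroup.
The group $\bM$ is semisimple.
It is the product of two factors, acting on $\varepsilon\Hm_1$ and $(1-\varepsilon)\Hm_1$ respectively.

\item Let $P$ be a dense open subset of an affine space over $\QQ$, and $\rho$ a continuous representation of $\pi_1(P)$ on a finite free $\ZZ_p$-module.
Then there is a point of $P(\QQ)$ at which $G_\QQ$ has the same image as $\pi_1(P)$.
This is Serre's form of Hilbert's irreducibility theorem~\cite[\S\,10.6]{Ser97}.
\end{enumerate}
\end{rmk}

\begin{prop}
\label{prop:curve}
There is a smooth projective curve $C$ over $\QQ$ with a free right action of $\Delta$ preserving each geometric component, and an isomorphism of $\Lambda$-modules with alternating forms
\[
\varepsilon\Hm_1(C;\ZZ_p)\cong\ZZ_p(I)\otimes L,
\]
where $I$ is the set of geometric components, such that:
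\begin{enumerate}[(a)]
\item The cardinality of $I$ is prime to~$p$.
\item The group $\bS(L)^I$, acting trivially on $(1-\varepsilon)\Hm_*(C;\ZZ_p)$, fixes the class of every algebraic cycle on every power of $C$, over every algebraically closed field of characteristic zero.
\item Each $\gamma\in G_\QQ$ acts on $\ZZ_p(I)\otimes L$ as $u_\gamma\circ(\gamma\otimes h(\chi(\gamma)))$ for some $u_\gamma\in\bS(L)^I$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a degenerating curve.}
Let $B_0$ be obtained from $\PP^1_\QQ$ by gluing $g$ disjoint pairs of rational points.
Choose a list of $g$ generators of $\Delta$ which starts with $c$, and let $\Theta$ be its Cayley graph.
Gluing projective lines according to $\Theta$ gives a geometrically connected \'etale $\Delta$-cover of~$B_0$.
It lifts uniquely to the universal deformation of the stable curve $B_0$, whose base is $\QQ[[t_1,\dots,t_{3g-3}]]$, see~\cite{DM69}.
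Let $K$ be the fraction field of this ring and $Y\to B$ the generic fiber of the cover.
Both curves are smooth and geometrically connected, and $\Spec(K)\to\cM_g$ is dominant.

The Jacobian of $Y$ degenerates to a split torus with character group $\Hm_1(\Theta;\ZZ)$.
This gives an exact sequence of $G_K\times\Delta$-modules
\[
0\to\Hm^1(\Theta;\ZZ_p)(1)\to\Hm_1(Y;\ZZ_p)\to\Hm_1(\Theta;\ZZ_p)\to0,
\]
in which the submodule is Lagrangian~\cite[Chapter~III]{FC90}.
Write its $\varepsilon$-part as $0\to L_+\to L'\to L''\to0$.
Here $L''$ is the kernel of a map $\Lambda^g\to\Lambda$ whose first component is the unit $c-1$.
So $L''\cong\Lambda^{g-1}$, and $L_+$ has a $\Lambda$-linear complement~$L_1$.

We make the complement isotropic.
There is a unique $\Lambda$-linear map $f\colon L_1\to L_+$ with $\langle fx,y\rangle=\langle x,y\rangle$ for all $x,y\in L_1$.
The element $\eta=(1-c)^{-1}$ satisfies $\eta+\bar\eta=1$.
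Hence
\[
\langle x-\eta fx,\ y-\eta fy\rangle=\langle(1-\eta-\bar\eta)x,y\rangle=0.
\]
So $L'$ is the hyperbolic module on $\Lambda^{g-1}$.
We identify it with $L$ so that $L_+$ is spanned by the second coordinates.
If $\rho$ denotes the Galois action on $L$, then $\rho(\gamma)h(\chi(\gamma))^{-1}$ is unipotent for all $\gamma\in G_K$.

\emph{Step 2: a family.}
Let $K_0\subseteq K$ be a finitely generated field over which $Y$ and its action are defined.
As $\bG/\bS$ is commutative,
\[
\theta\colon G_{K_0}\to(\bG/\bS)(\QQ_p),\qquad\gamma\mapsto\rho(\gamma)h(\chi(\gamma))^{-1}
\]
is a continuous homomorphism.
It is trivial on the image of $G_K$, by Step~1.
It has finite image on the kernel of $G_{K_0}\to G_\QQ$, by Remark~\ref{rmk:inputs}(a).
These two subgroups generate $G_{K_0}$, because $\QQ$ is algebraically closed in~$K$.
So $\ker\theta$ is open and its fixed field lies in~$K$.
Enlarging $K_0$, we may assume that $\theta$ is trivial.

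Spread $Y$ out to a smooth projective family $(Y_s)_{s\in S}$ with free $\Delta$-action, over a smooth variety $S$ with function field~$K_0$.
This variety is geometrically connected, of some dimension $r\geq2$, and
\begin{equation}
\label{eq:det}
\rho(\gamma)\in\bS(L)\cdot h(\chi(\gamma))\qquad\text{for all }\gamma\in\pi_1(S).
\end{equation}

Let $\bar S$ be a smooth projective compactification.
It has a point over the field $\QQ((t_1))\cdots((t_{3g-3}))\supseteq K$, hence a rational point by the valuative criterion.
Blow up this point.
Let $D_0$ be the exceptional divisor and $D$ the pullback of a very ample divisor on~$\bar S$.
Then $pD-D_0$ is very ample, of degree $n=p^rD^r-1$.
After shrinking $S$ we may thus assume that it is a locally closed subvariety of some $\Aff^N$, of degree $n\geq2$ prime to~$p$.

\emph{Step 3: independence.}
Consider the affine space of all affine-linear maps $\lambda\colon\Aff^N\to\Aff^r$.
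Over a dense open subset $P$, the schemes $Z_\lambda=S\cap\lambda^{-1}(0)$ form a finite \'etale cover of degree~$n$.
So the curves $C_\lambda=\coprod_{s\in Z_\lambda}Y_s$ form a smooth projective family over~$P$.
Its connected geometric monodromy group is a subgroup $\bM'\subseteq\bM^n$.
We claim that $\bM'=\bM^n$.

The variety of triples $(\lambda,s,s')$ with $\lambda\in P$ and distinct $s,s'\in Z_\lambda$ is finite \'etale over~$P$.
It is also a dense open subset of a vector bundle over the complement of the diagonal in $S\times S$.
So its geometric fundamental group surjects onto that of $S\times S$.
It follows that $\bM'$ surjects onto the product of any two factors of~$\bM^n$.

We conclude by an argument of Ribet~\cite{Rib76}.
Fix an index~$i$.
For each $j\neq i$, the kernel of the $j$-th projection is a normal subgroup of $\bM'$ which surjects onto the $i$-th factor.
As $\bM$ is perfect, so does the iterated commutator of these $n-1$ subgroups.
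That commutator is trivial in all other factors, and the claim follows.

\emph{Step 4: specialization.}
Let $\Pi$ be the image of $\pi_1(P)$ in the automorphisms of $\Hm_1(C_\lambda;\ZZ_p)$.
By Remark~\ref{rmk:inputs}(b) there is $\lambda\in P(\QQ)$ such that $G_\QQ$ surjects onto~$\Pi$.
Let $C=C_\lambda$.
Then $I=Z_\lambda(\bar\QQ)$ has $n$ elements, which is~(a).

For each $s\in I$, identify $\varepsilon\Hm_1(Y_s;\ZZ_p)$ with $L$ by means of an \'etale path in $S_{\bar\QQ}$ to the base point.
An element $\gamma\in G_\QQ$ then maps the summand $s$ to the summand $\gamma s$ by $\rho(\tilde\gamma)$, for some $\tilde\gamma\in\pi_1(S)$ lying over~$\gamma$.
So (c) follows from~\eqref{eq:det}.

The action on $\Hm_1$ determines both the permutation of $I$ and the character~$\chi$.
So $\Pi$ acts on all Tate twists of the homology of all powers of~$C$.
By specialization, cycles over any algebraically closed field have the same classes as cycles over $\bar\QQ$.
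Each such class is fixed by an open subgroup of $G_\QQ$, hence by a subgroup of finite index in~$\Pi$.
It is therefore fixed by a subgroup of finite index in the geometric monodromy group, and so by $\bM'=\bM^I$.
Since $\bS$ is the factor of $\bM$ acting on $\varepsilon\Hm_1$, we obtain~(b).
\end{proof}

\section{Periods in the fibers}
\label{sec:fibers}

In this last section $\FF$ has characteristic zero, and we prove Theorem~\ref{thm:C}.
Fix $H$, $W$ and $A$ as in the statement.
The case $A=1$ of part~(a) was treated in Section~\ref{sec:artin}, so we assume $A\neq1$.

\begin{lem}
\label{lem:perfect}
There are a perfect finite group $\Gamma$ and a $p$-subgroup $Q\leq\Gamma$ such that $A$ is a retract of $\Weyl\Gamma Q$.
\end{lem}

\begin{proof}
Embed $A$ in a non-abelian simple alternating group~$A'$.
Let $J$ be the augmentation ideal of $\ZZ/p[A']$, and put $\Gamma=J\rtimes A'$.
This group is perfect, because $A'$ is and $J/J^2=A'^{\mathrm{ab}}\otimes\ZZ/p=0$.
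Let $Q\subseteq J$ be the augmentation ideal of $\ZZ/p[A]$.
Comparing supports shows that the stabilizer of $Q$ in $A'$ is~$A$.
Hence $\Weyl\Gamma Q=(J/Q)\rtimes A$.
\end{proof}

We fix such $\Gamma$ and $Q$, and a curve $C$ as in Proposition~\ref{prop:curve}.

\begin{cns}
\label{cns:prym}
For a finite $\Gamma$-set $X$, the quotient $C\times_\Gamma X$ is a smooth projective curve on which $c$ acts.
An orbit $O\subseteq X\times X'$ defines a finite correspondence $C\times_\Gamma O$ from $C\times_\Gamma X$ to $C\times_\Gamma X'$.
These orbits form a basis of the equivariant maps $k(X)\to k(X')$, and we obtain a $k$-linear functor from permutation modules to finite correspondences.
Base change to $\FF$, take the image of $\varepsilon$ and pass to complexes.
The result is an exact functor
\[
\Phi\colon\cK(\Gamma)\to\cL,
\]
with a natural automorphism~$c$.
It sends $\perm(\Gamma)^\natural$ into $\cC$, and $t\Phi$ is computed termwise.
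It is not monoidal.
As $\varepsilon$ is its own transpose, the dual of $\Phi(k(X))$ is $\Phi(k(X))(-1)[-2]$.

The idempotent $\varepsilon$ kills $\Hm_0$ and $\Hm_2$ of~$C$.
So the $\varepsilon$-part of the cellular $\ZZ_p$-chains of $C(\CC)$ is a bounded complex of free $\Lambda$-modules whose homology is free and sits in degree~$1$.
It is therefore homotopy equivalent to that homology, and
\begin{equation}
\label{eq:homology}
\varepsilon\Hm_*(C\times_\Gamma X;\ZZ_p)=\ZZ_p(I)\otimes L\otimes_\Gamma\ZZ_p(X)=\ZZ_p(I)\otimes U\otimes\ZZ_p(X),
\end{equation}
naturally in the module $\ZZ_p(X)$.

Let $\cT\subseteq\cC$ be the full subcategory generated under sums, summands and tensor products by the Artin motives, the Tate motives $\unit(i)[2i]$ for $i\in\ZZ$, and the motives $\Phi(k(X))$.
It is closed under duals, and $\Phi$ takes values in~$\cL_\cT$.
\end{cns}

\begin{notn}
\label{notn:U}
We choose an orthogonal decomposition of $\cO$-modules $U=U_1\oplus U_2$.
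If $p$ is odd, $U_1$ is the first plane $\cO\oplus\cO$.
If $p=2$, $U_1$ is the submodule $\{(x,cx)\}$ of the first plane; the form on it is unimodular because $c-\bar c$ is a unit.
Write $\bar U_i=U_i\otimes_{\ZZ_p}k$.

The trace of $c$ on $\bar U_1$ is $-2$ or $-1$, respectively, so it is non-zero in both cases.
Each $h(s)$ preserves $\bar U_1$ and~$\bar U_2$; for $p=2$ this holds because $h(s)$ is the identity modulo~$2$.
We let $G_\FF$ act on $\bar U_i$ through $h\circ\chi$.
This representation is a sum of characters of order prime to~$p$.
\end{notn}

\begin{lem}
\label{lem:action}
The monoidal functor $\Hm_*$ on $\cT$ lifts to $\perm(\Gamma\times\Gamma\times G_\FF)^\natural$ as follows.
On Artin and Tate motives, $\Gamma\times\Gamma$ acts trivially and $G_\FF$ acts as usual.
For $V\in\perm(\Gamma)^\natural$,
\[
\Hm_*(\Phi V)=\bigl(k(I)\otimes\bar U_1\otimes V\bigr)\oplus\bigl(k(I)\otimes\bar U_2\otimes V\bigr),
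\]
where $G_\FF$ acts on the factors $k(I)\otimes\bar U_i$, and the $i$-th copy of $\Gamma$ acts only on the factor $V$ in the $i$-th summand.
\end{lem}

\begin{proof}
The group $\bS(L)^I$ acts on $\Hm_*(C\times_\Gamma X;\ZZ_p)$: through~\eqref{eq:homology} on the $\varepsilon$-part, and trivially on the complement.
By the K\"unneth formula it acts on the homology of any product of such curves and finite \'etale schemes.
This homology is torsion-free.
Over $\bar\FF$, such a product has a finite cover by a disjoint union of powers of $C$, and the pushforward is equivariant.
Every cycle has a non-zero multiple which is a pushforward from the cover.
So all cycle classes are fixed, by Proposition~\ref{prop:curve}(b).
This includes the diagonals, so the action respects Poincar\'e duality.
It therefore commutes with all correspondences.

Morphisms in $\cC$ are $k$-linear combinations of cycles.
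It follows that $\bS(L)^I$ acts on $\Hm_*|_\cT$ by monoidal natural automorphisms, trivially on Artin and Tate motives.
The usual action of $G_\FF$ is also by monoidal natural automorphisms.

Let $(\gamma_1,\gamma_2)\in\Gamma\times\Gamma$ act on $L$ through left multiplication by $\gamma_i$ on $U_i\otimes\ZZ_p\Gamma$.
These are $\Lambda$-linear isometries, and they lie in $\bS(L)$ because $\Gamma$ is perfect.
We map them diagonally to $\bS(L)^I$.
To $\gamma\in G_\FF$ we assign the automorphism $u_\gamma^{-1}\circ\gamma$, with $u_\gamma$ as in Proposition~\ref{prop:curve}(c).

On the generators of $\cT$, these automorphisms are given by the formulas in the statement.
Those formulas define a continuous action of $\Gamma\times\Gamma\times G_\FF$.
A monoidal automorphism is determined by its values on generators, so we have an action on the whole functor.
Finally, the generators are sent to summands of permutation modules, and hence so is every object.
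\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(a)]
Compose the functor of Lemma~\ref{lem:action} with the Brauer quotient at $Q\times Q\times H$, and then restrict along
\[
W\times A\to(\Weyl\Gamma Q)\times(\Weyl\Gamma Q)\times W,\qquad(w,a)\mapsto(a,1,w).
\]
By Remark~\ref{rmk:brauer} this is a partial realization $\omega\colon\cT\to\fmod(W\times A)$.
On Artin motives it is $\Psi^H$ followed by inflation from~$W$.
So $\pi\circ\sigma_\omega$ is the projection onto $\cV_W$, by Proposition~\ref{prop:primes}(a).

By Corollary~\ref{cor:liftable} it remains to show that every class in
\[
\Hm^*(W\times A;k)=\Hm^*(W;k)\otimes\Hm^*(A;k)
\]
is liftable.
The liftable classes form a subalgebra.
It contains $\Hm^*(W;k)$, by Proposition~\ref{prop:lift} for the group~$G_\FF$.

Let $\zeta\in\Hm^d(A;k)$ with $d>0$.
It extends to $\Weyl\Gamma Q$, since $A$ is a retract.
Apply Proposition~\ref{prop:lift} to such an extension, to get $\alpha\colon\unit\to u$ and $\beta\colon\unit\to\Sigma^du$ in $\cK(\Gamma)$.
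Put $V_i=k(I^H)\otimes\bar U_i$, a representation of~$W$.
By Lemma~\ref{lem:action} we have, naturally in $x\in\cK(\Gamma)$,
\begin{equation}
\label{eq:nuPhi}
\nu\Phi(x)=\bigl(V_1\otimes\Res_A\check\Psi^Q(x)\bigr)\oplus\bigl(V_2\otimes\Res_1\check\Psi^Q(x)\bigr).
\end{equation}
Here $\Res_1$ denotes the underlying complex of vector spaces, with trivial action.
In particular $\nu\Phi(\alpha)$ is invertible.
With $M=\Phi(\unit)$, we can thus form in $\bar\cL_\cT$ the morphism
\[
\varphi=c\circ\Sigma^d\Phi(\alpha)^{-1}\circ\Phi(\beta)\colon M\to\Sigma^dM.
\]
By~\eqref{eq:nuPhi}, $\nu(\varphi)$ is $c\otimes\zeta$ on the summand~$V_1$.
It is zero on $V_2$, because the trivial group has no cohomology in degree~$d$.

Now take the trace of $\varphi$ in the rigid category $\bar\cL_\cT$:
\[
\unit\to M\otimes M^\vee\xrightarrow{\varphi\otimes1}\Sigma^d(M\otimes M^\vee)\cong\Sigma^d(M^\vee\otimes M)\to\Sigma^d\unit.
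\]
The functor $\nu$ is strong monoidal on $\bar\cL_\cT$.
It sends the symmetry of $M\otimes M^\vee$ to the negative of the usual one, since $\Hm_*(M)$ is concentrated in degree~$1$.
So it sends this trace to
\[
\pm\tr(c\mid V_1)\cdot\zeta=\pm|I^H|\cdot\tr(c\mid\bar U_1)\cdot\zeta.
\]
As $H$ is a pro-$p$-group, $|I^H|\equiv|I|\not\equiv0\pmod p$.
The other factor is non-zero by Convention~\ref{notn:U}.
Hence $\zeta$ is liftable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(b)]
The inclusion $\subseteq$ is~\eqref{eq:constraints}.
For the converse let $\cP=\cP(H,\gp)$, and let $d$ be a multiple of $\delta$ which divides $\per(\cP)=\per_W(\gp)$.
If $d=0$ then $\per(\cP)=0$, and we take $\cQ=\sigma(\cP)$.

If $d>0$, Example~\ref{exa:wreath} provides a finite group $A$ and a point $\gq\in\cV_A$ of period~$d$.
Embed the commutative domains $\Hm^*(W;k)/\gp$ and $\Hm^*(A;k)/\gq$ in a common field extension of~$k$.
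Let $\gr\in\cV_{W\times A}$ be generated by the homogeneous elements in the kernel of the product map.
It lies over~$\gp$.
The cohomology of $W\times A$ is spanned by the homogeneous products $\xi\otimes\zeta$, and such a product lies outside $\gr$ if and only if $\xi\notin\gp$ and $\zeta\notin\gq$.
Therefore
\[
\per_{W\times A}(\gr)=\gcd(\per_W(\gp),d)=d.
\]
The image of $\gr$ under the embedding of part~(a) is a point of period $d$ in the fiber over~$\cP$.
\end{proof}

\begin{cor}
\label{cor:big}
For every field $\FF$ of characteristic zero, $\Spc(\DM(\FF;k)^\omega)$ has infinite Krull dimension, and its periodic locus is an open subset which is not quasi-compact.
In particular, this space is not noetherian.
\end{cor}

\begin{proof}
Since $A$ is a retract of $W\times A$, the space contains a copy of $\cV_A$ for every finite group $A$, and these have unbounded dimension.
The periodic locus is the union of the open subsets $\{\cQ\mid\per(\cQ)\text{ divides }d\}$ for $d>0$, see~\cite[Corollary~4.6]{Gal25}.
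No finite number of them suffices, because the periods are unbounded.
\end{proof}

\begin{rmk}
We have not proved Theorem~\ref{thm:C} for base fields of positive characteristic, where the construction of Section~\ref{sec:curves} is not available.
There, Theorem~\ref{thm:B} still shows that the bound $\per(\cQ)\mid\per(\pi(\cQ))$ is attained in every fiber.
Nor do we claim that the points constructed here exhaust the periodic locus.
\end{rmk}

\end{document}
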